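\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\wt}{\widetilde}
\title{Cohomological dimension of hyperbolic groups over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group with a finite classifying space and let $\cd_F G$ denote its cohomological dimension over a field $F$. It is shown that $\cd_\Q G$ can exceed $\cd_{\F_p}G$. A torsion-free hyperbolic group is constructed which has dimension $3$ over $\Q$ and dimension $2$ over every field of positive characteristic. The possible dependence of $\cd_FG$ on $F$ is described completely for the $3$-dimensional torsion-free hyperbolic groups. For arbitrary groups with a finite classifying space it is described up to an additive constant.
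\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $R$ be a commutative ring with $1\ne0$. The \emph{cohomological dimension} $\cd_RG$ is the least length of a projective resolution of the trivial $RG$-module $R$. We say that $G$ is \emph{of type $F$} if there is a finite $K(G,1)$-complex. Every torsion-free hyperbolic group is of type $F$.

Bestvina and Mess \cite{BeMe} discovered that $\cd_RG$ depends on $R$ even for groups of type $F$. In their example $\cd_\Z G=3$ and $\cd_\Q G=2$. The phenomenon was studied further by Bestvina \cite{Be}, Dicks and Leary \cite{DiLe} and Dranishnikov \cite{Dr1}, \cite{Dr2}, with Coxeter groups as the source of examples. Suppose first that $G$ is a torsion-free subgroup of finite index in a finitely generated Coxeter group. Then its dimensions obey three rules \cite{Dr1}:
\begin{enumerate}
\item[(C1)] \emph{the rational dimension is the smallest one}: $\cd_\Q G\le\cd_{\F_p}G$ for each prime $p$;
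\item[(C2)] \emph{the rational dimension is the typical one}: $\cd_{\F_p}G=\cd_\Q G$ for all but finitely many $p$;
\item[(C3)] \emph{finite fields detect the integral dimension}: $\cd_{\F_p}G=\cd_\Z G$ for some $p$.
\end{enumerate}
These works leave open whether the same rules hold for all groups of type $F$. We are not aware of an earlier group of type $F$, or of type $FP$, with $\cd_{\F_p}G<\cd_\Q G$ for even one prime $p$.

For hyperbolic groups this is a problem in dimension theory. Indeed, the cohomological dimension $\dim_R\partial G$ of the boundary of a torsion-free hyperbolic group equals $\cd_RG-1$ \cite{BeMe}. With such boundaries in mind, Dranishnikov \cite{Dr3} investigated Markov compacta. For each prime $p$ he found Markov compacta $X$ with $\dim_{\F_p}X=1$ and $\dim_\Q X$ arbitrarily large. His construction does not produce a group.

We show that (C1), (C2) and (C3) all fail, and that they fail for a single hyperbolic group. Given a recursively enumerable set $S$ of primes, we construct a torsion-free hyperbolic group $G$ with
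$$
\cd_\Z G=\cd_\Q G=3,\qquad
\cd_{\F_p}G=\begin{cases}2&\text{if }p\in S,\\ 3&\text{if }p\notin S\end{cases}
$$
(Theorem~\ref{main}). In particular, $S$ may consist of all primes. The boundary of $G$ is then a compactum of dimension $2$ over $\Q$ and of dimension $1$ over every finite field (Corollary~\ref{boundary}). The group can be chosen to be linear over $\Z$ (Corollary~\ref{special}).

We also find the rules that replace (C1)--(C3). The hypothesis on $S$ is necessary, and this leads to a complete list of the possibilities for groups of integral dimension $3$ (Theorem~\ref{three}). In arbitrary dimension, a function $\delta$ on the set of primes has the form $\delta(p)=\cd_{\F_p}G-\cd_\Q G$ with $G$ of type $F$ if and only if it is integer-valued, bounded, non-positive at almost all primes, and has recursively enumerable sublevel sets (Theorem~\ref{all}).

The reason behind (C1)--(C3) is Davis's formula \cite{Da2}. It expresses the cohomology of a Coxeter group with group ring coefficients as a direct sum of cohomology groups of finite complexes. We replace a finite nerve by its infinite regular covering, as in Davis's reflection group trick \cite{Da1}, \cite[Chapter~11]{Da3}; see also Mess \cite{Me}. The top compactly supported cohomology of the covering can be any finitely presented module over the deck group, and such a module can be divisible. The resulting group is hyperbolic if the deck group is hyperbolic and the nerve satisfies the no-square condition of \cite{Gr}. The modules that we need are modelled on an example of P.~Hall \cite{Ha}. They are transferred to hyperbolic groups by the theorems of Higman \cite{Hi} and Rips \cite{Ri}.

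The paper is organized as follows. Section~1 contains the restrictions which hold for all groups of type $F$. In Section~2 we extend a hyperbolic group by an infinitely generated reflection group and prove that the extension is hyperbolic. In Section~3 a given finitely presented module is built into the top cohomology of such an extension. Modules divisible by prescribed primes are constructed in Section~4. The main results are deduced in Section~5. Some open problems are collected in Section~6.

\section{Preliminaries on cohomological dimension}

Denote by $\PP$ the set of primes and put $\F_0:=\Q$. Unlabelled tensor products are taken over $\Z$. If a group $G$ acts on a CW complex $X$, permuting the cells freely and with finitely many orbits, then $C^*_c(X;R)$ stands for the complex of finitely supported cellular cochains. It consists of finitely generated free left $RG$-modules. Its cohomology is denoted by $H^*_c(X;R)$.

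Let $G$ be of type $F$ and let $X$ be the universal covering of a finite $K(G,1)$. Then $G$ is torsion-free and
\begin{equation}\label{top}
H^*(G;RG)\cong H_c^*(X;R),\qquad \cd_RG=\max\{n\mid H^n(G;RG)\ne0\}.
\end{equation}
See \cite[VIII.6.7 and VIII.7.5]{Br}; the proofs given there for $R=\Z$ are valid for every $R$. It follows that the dimension over a field $F$ depends only on the characteristic of $F$. It also follows that $\cd_RG$ does not change on passing to a subgroup of finite index. By \eqref{top} and the K\"unneth formula,
\begin{equation}\label{product}
\cd_F(G\times G')=\cd_FG+\cd_FG'
\end{equation}
for all groups $G,G'$ of type $F$ and all fields $F$. By Dunwoody's theorem \cite{Du}, a torsion-free group with $\cd_FG\le1$ is free. Hence
\begin{equation}\label{lower}
2\le\cd_FG\le\cd_\Z G\quad\text{whenever}\quad\cd_\Z G\ge2.
\end{equation}

The following restrictions are elementary; for the last one see \cite{Bi}. We include the proofs because these restrictions turn out to be sharp.

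\begin{proposition}\label{necessary}
Let $G$ be a group of type $F$.
\begin{enumerate}
\item[(i)] $\cd_{\F_p}G\le\cd_\Q G$ for all but finitely many $p\in\PP$.
\item[(ii)] For each $n$, the set $\{p\in\PP\mid\cd_{\F_p}G\le n\}$ is recursively enumerable.
\item[(iii)] $\cd_{\F_\ell}G=\cd_\Z G$ for some $\ell\in\PP\cup\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n\ge0$. Let $A$ be the matrix over $\Z G$ of the boundary map $C_{n+1}(X)\to C_n(X)$. Since $C_*(X;R)$ is a free resolution of $R$, we have $\cd_RG\le n$ if and only if the cokernel of $A$ over $RG$ is projective. This is equivalent to the existence of a matrix $Y$ over $RG$ such that
\begin{equation}\label{regular}
AYA=A.
\end{equation}
Indeed, if the cokernel is projective then the image of $A$ is a direct summand of $C_n(X;R)$. The image is therefore projective, and we can take for $Y$ the projection onto it followed by a section of $A$. Conversely, \eqref{regular} yields a projection onto the image of $A$.

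(i) Take $n=\cd_\Q G$. A solution of \eqref{regular} over $\Q G$ can be reduced modulo every prime that does not divide the denominators of its coefficients.

(ii) A linear combination of words in the generators of $G$ vanishes in $\F_pG$ if and only if its terms can be divided into classes so that the words in each class are equal in $G$ and their coefficients sum to zero. Since $G$ is finitely presented, the true equalities between words can be enumerated. Hence the pairs $(p,Y)$ satisfying \eqref{regular} over $\F_pG$ can be enumerated.

(iii) Let $n=\cd_\Z G$. There is a resolution of $\Z$ of length $n$ by finitely generated projective modules. Therefore $D:=H^n(G;\Z G)$ is a non-zero finitely generated $\Z G$-module and $H^n(G;RG)\cong D\otimes R$. Take a simple quotient of $D$. Multiplication by a prime is either zero or bijective on it, so it is a vector space over some $\F_\ell$. Hence $D\otimes\F_\ell\ne0$.
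\end{proof}

\section{Reflection extensions of hyperbolic groups}

In this section we introduce the groups to be studied and show that they are hyperbolic.

A simplicial complex is \emph{flag} if every finite set of pairwise adjacent vertices spans a simplex. It is \emph{flag-no-square} if, in addition, every cycle of length $4$ in its $1$-skeleton has a diagonal. Adjacent vertices are always understood to be distinct.

Let $\pi$ be an infinite torsion-free hyperbolic group. Let $L$ be a finite connected flag-no-square complex of dimension at most $2$, and let $\wt L\to L$ be a regular covering with deck group $\pi$. Denote by $V$ the vertex set of $\wt L$.

\begin{lemma}\label{cover}
$\wt L$ is locally finite and flag-no-square.
\end{lemma}

\begin{proof}
The covering maps the star of each vertex isomorphically onto a star in $L$. Hence $\wt L$ is locally finite. A set of pairwise adjacent vertices projects injectively onto the vertex set of a simplex. The lift of this simplex at one of the given vertices contains all the others. Thus $\wt L$ is flag.

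Let $v_1v_2v_3v_4$ be a cycle in $\wt L$. Any two of its vertices lie in a common star, so it projects onto a cycle of length $4$. We may assume that the images of $v_1$ and $v_3$ are adjacent. Then the images of $v_1,v_2,v_3$ span a triangle, and its lift at $v_2$ contains an edge joining $v_1$ with $v_3$.
\end{proof}

Consider the right-angled Coxeter group
$$
W:=\langle\, s\in V\mid s^2=1\text{ for all }s,\ \ st=ts\text{ for adjacent }s,t\,\rangle .
$$
The free action of $\pi$ on $V$ induces an action on $W$ by automorphisms. We set
$$
\Gamma:=W\rtimes\pi .
$$
This group is finitely generated because $V/\pi$ is finite.

We use the following standard facts \cite{Da3}. They pass from finitely generated Coxeter groups to $W$ by taking increasing unions. For $T\subset V$, the subgroup $W_T$ generated by $T$ is the right-angled Coxeter group of the full subcomplex on $T$. Every non-trivial element of finite order in $W$ is conjugate to the product of the vertices of a simplex. The Cayley graph $\mathcal X$ of $(W,V)$, with one edge $\{w,ws\}$ labelled by $s$ for each such pair, is the $1$-skeleton of a CAT(0) cube complex $\Sigma$, the \emph{Davis complex}. The squares of $\Sigma$ correspond to the relations $st=ts$.

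Define a homomorphism $\chi:\Gamma\to(\Z/2\Z)^{V/\pi}$ which is trivial on $\pi$ and sends $s\in V$ to the basis vector of its orbit. Let
$$
G:=\ker\chi .
$$
An element of finite order in $\Gamma$ lies in $W$, since $\pi$ is torsion-free. The vertices of a simplex of $\wt L$ belong to different orbits, so their product is not in $G$. We thus have the following lemma.

\begin{lemma}\label{torsionfree}
$G$ is a torsion-free subgroup of finite index in $\Gamma$.
\end{lemma}

The graph $\mathcal X$ is not locally finite. We verify that it has the two properties needed for relative hyperbolicity. The first is a version of the no-square criterion from \cite{Gr}.

\begin{lemma}\label{thin}
The graph $\mathcal X$ is hyperbolic.
\end{lemma}

\begin{proof}
We use the basic properties of hyperplanes and medians in a CAT(0) cube complex (see \cite{Sa}, \cite{Ch}). An edge path is geodesic if and only if it crosses no hyperplane twice. Two hyperplanes cross if all four intersections of their half-spaces are non-empty. Any three vertices have a median, which lies on a geodesic between each two of them. In $\Sigma$, all edges dual to a hyperplane have the same label, and crossing hyperplanes have adjacent labels.

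Take two geodesics from a vertex $x$ to a vertex $y$. Let $u$ and $v$ be vertices on them at the same distance from $x$. We claim that $d(u,v)\le6$. Let $\mathcal A$ be the set of hyperplanes that separate $u$ from both $x$ and $v$. Let $\mathcal B$ be the set of those that separate $v$ from both $x$ and $u$. Then
$$
\#\mathcal A=\#\mathcal B\quad\text{and}\quad d(u,v)=\#\mathcal A+\#\mathcal B .
$$
Every member of $\mathcal A\cup\mathcal B$ separates $x$ from $y$. Hence, for $A\in\mathcal A$ and $B\in\mathcal B$, the vertices $x,u,v,y$ lie in four different intersections of half-spaces, and $A$ crosses $B$. So each label of $\mathcal A$ is adjacent to each label of $\mathcal B$.

If both sets of labels contained two distinct non-adjacent vertices, we would get a $4$-cycle without a diagonal, contrary to Lemma~\ref{cover}. We may therefore assume that the labels of $\mathcal A$ lie in one simplex. Let $m$ be the median of $x,u,v$. A geodesic from $m$ to $u$ crosses exactly the hyperplanes of $\mathcal A$. Its label is a shortest word in at most three commuting involutions. Hence $\#\mathcal A\le3$, which proves the claim.

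Now take a geodesic triangle with vertices $x,y,z\in W$, and join their median $m$ to each of them by a geodesic. The path $[x,m]\cup[m,y]$ is a geodesic, so by the claim it is at Hausdorff distance at most $6$ from the side $[x,y]$. The same holds for the other two sides. Thus every vertex on one side is within distance $12$ of the union of the other two.
\end{proof}

A \emph{circuit} is a closed edge path of length at least $3$ without self-intersections. A graph is \emph{fine} if each edge lies in only finitely many circuits of each length.

\begin{lemma}\label{fine}
The graph $\mathcal X$ is fine.
\end{lemma}

\begin{proof}
Let $T$ be the set of labels of a circuit. We claim that $T$ spans a connected subgraph of $\wt L$. Otherwise $T=T_1\sqcup T_2$, where $T_1,T_2$ are non-empty and not joined by any edge. Then $W_T=W_{T_1}*W_{T_2}$. Divide the circuit into maximal arcs labelled alternately by $T_1$ and by $T_2$. There are at least two arcs, so each has distinct endpoints and represents a non-trivial element of its factor. The product of these elements is trivial. This contradicts the normal form theorem for free products.

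Therefore the labels of a circuit of length $n$ through an edge labelled by $s$ lie in the ball of radius $n$ about $s$ in $\wt L$. This ball is finite.
\end{proof}

\begin{theorem}\label{hyperbolic}
The groups $\Gamma$ and $G$ are hyperbolic.
\end{theorem}

\begin{proof}
The group $\Gamma$ acts on $\mathcal X$ by $(w,g)\cdot v:=w\,g(v)$. The action is transitive on vertices, and the stabilizer of $1$ is $\pi$. Since $\pi$ acts on $V$ freely and with finitely many orbits, the edge stabilizers have order at most $2$ and there are finitely many orbits of edges. By Lemmas~\ref{thin} and~\ref{fine}, $\mathcal X$ is a fine connected hyperbolic graph.

This means that $\Gamma$ is hyperbolic relative to $\pi$ in the sense of Bowditch \cite{Bo}; for the equivalence with the other definitions see \cite{Hr}. A finitely generated group which is hyperbolic relative to a hyperbolic subgroup is itself hyperbolic \cite[Corollary~2.41]{Os}. Hence $\Gamma$ is hyperbolic, and so is its finite index subgroup $G$.
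\end{proof}

\section{The top cohomology of a reflection extension}

In this section we choose the covering $\wt L\to L$ according to a given module and find the dimensions of the corresponding group $G$.

\begin{definition}
A group is \emph{admissible} if it is infinite, hyperbolic, and has a finite presentation whose presentation $2$-complex is aspherical.
\end{definition}

Admissible groups are torsion-free. Fix an admissible group $\pi$, with generators $x_1,\dots,x_d$ and aspherical presentation complex $B$. Fix also a finitely presented left $\Z\pi$-module $M$.

\begin{lemma}\label{nerve}
There are a finite connected flag-no-square complex $L$ of dimension at most $2$ and a map $f:L\to B$ such that
\begin{enumerate}
\item[(i)] $f(L)$ lies in the $1$-skeleton $B^{(1)}$ and $f_*:\pi_1(L)\to\pi$ is onto;
\item[(ii)] the covering $\wt L$ corresponding to $\ker f_*$ satisfies $H^2_c(\wt L;R)\cong M\otimes R$ for every $R$.
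\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ have generators $e_1,\dots,e_r$ and relations $\sum_i\lambda_{ji}e_i=0$, $1\le j\le q$. Write $\lambda_{ji}=\sum_k\varepsilon_{jik}g_{jik}$, where $\varepsilon_{jik}=\pm1$ and each $g_{jik}\in\pi$ is given by a word in $x_1,\dots,x_d$. Let $L_0$ be the $2$-complex of the presentation
$$
\langle x_1,\dots,x_d,u_1,\dots,u_q\mid \omega_1,\dots,\omega_r\rangle,\qquad
\omega_i:=\prod_{j,k}g_{jik}^{-1}\,u_j^{\varepsilon_{jik}}\,g_{jik}.
$$
Map the $1$-skeleton of $L_0$ onto $B^{(1)}$ by collapsing the loops $u_j$. Every $\omega_i$ becomes freely trivial, so this map extends to $f_0:L_0\to B^{(1)}$. The induced homomorphism $\pi_1(L_0)\to\pi$ is onto.

Let $\wt L_0$ be the corresponding covering. Denote by $\wt u_j$ and $\sigma_i$ the lifts at the base vertex of the loop $u_j$ and of the $i$-th $2$-cell. Each $\wt u_j$ is a loop. Hence the edges over $x_1,\dots,x_d$ cancel in the boundary of $\sigma_i$, and
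$$
\partial\sigma_i=\sum_{j,k}\varepsilon_{jik}\,g_{jik}^{-1}\wt u_j .
$$
Let $c^*$ denote the cochain dual to a cell $c$. Then the coboundary of $\wt u_j^*$ is $\sum_i\lambda_{ji}\sigma_i^*$, and the cochains dual to the edges over $x_1,\dots,x_d$ are cocycles. Therefore $H^2_c(\wt L_0;R)\cong M\otimes R$.

The complex $L_0$ is homotopy equivalent to a finite simplicial complex of dimension at most $2$. Every such complex has a flag-no-square subdivision (Dranishnikov \cite{Dr2}; see also \cite{PrSw}). Let $L$ be this subdivision and let $f$ be a homotopy equivalence $L\to L_0$ followed by $f_0$. A homotopy equivalence of finite complexes preserves the compactly supported cohomology of the corresponding coverings.
\end{proof}

Let $W$, $\Gamma$ and $G$ be the groups associated in Section~2 with this covering $\wt L\to L$. We now construct a contractible complex on which they act. From now on $L$ and $\wt L$ carry the cell structure of the barycentric subdivision. We may assume that $f:L\to B^{(1)}$ is cellular.

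Let $K$ be the mapping cylinder of $f:L\to B$. It is a finite $K(\pi,1)$ of dimension at most $3$. Its universal covering $\wt K$ is contractible and contains $\wt L$ as the preimage of $L$. The cells of $\wt K$ outside $\wt L$ are the cells over $B$ and the products $c\times(0,1)$, where $c$ is a cell of $\wt L$. Since $f(L)\subset B^{(1)}$, no $2$-cell over $B$ occurs in the boundary of a $3$-cell. Hence
\begin{equation}\label{chamber}
H^3_c(\wt K,\wt L;R)\cong H^2_c(\wt L;R)\cong M\otimes R .
\end{equation}

For $x\in\wt K$, let $V(x)$ be the set of those $s\in V$ whose closed star in the barycentric subdivision of $\wt L$ contains $x$. This set is constant on each open cell $c$, and we also denote it by $V(c)$. It is empty if $x\notin\wt L$. If $x\in\wt L$, it is the vertex set of a simplex in the original triangulation; in particular it is non-empty and $W_{V(x)}$ is finite. Following \cite{Da1}, we put
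$$
U:=(W\times\wt K)/\!\sim,\qquad (w,x)\sim(w',x)\iff w^{-1}w'\in W_{V(x)} .
$$
Then $U$ is a CW complex of dimension at most $3$. We write its cells as $[w,c]$ and orient them by the orientation of $c$. The group $\Gamma$ acts on $U$ by
$$
(w,g)[v,x]:=[w\,g(v),gx].
$$
There are finitely many orbits of cells, and the stabilizer of $[w,c]$ is the finite group $wW_{V(c)}w^{-1}$. By Lemma~\ref{torsionfree}, $G$ permutes the cells freely.

Let $Y\subset U$ be the image of $W\times\wt L$. It is a subcomplex of dimension at most $2$. The complex $U$ is obtained from $Y$ by attaching, for each $w\in W$, a copy of $\wt K$ along the embedding $\wt L\ni x\mapsto[w,x]$. If we attach the cone over $\wt L$ instead of $\wt K$, we obtain the Davis complex $\Sigma$ \cite[Chapter~7]{Da3}. Both $\wt K$ and the cone are contractible CW complexes containing $\wt L$ as a subcomplex, so they are homotopy equivalent relative to $\wt L$. Hence $U$ is homotopy equivalent to $\Sigma$, which is contractible. This proves the following lemma.

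\begin{lemma}\label{model}
$U/G$ is a finite $K(G,1)$ of dimension at most $3$.
\end{lemma}

We can now state the main result of this section.

\begin{theorem}\label{realization}
Let $M$ be a non-zero finitely presented module over the integral group ring of an admissible group. Then there is a torsion-free hyperbolic group $G$ with the following properties.
\begin{enumerate}
\item[(i)] For every $R$, the $R$-module $H^3(G;RG)$ is a quotient of a direct sum of copies of $M\otimes R$, and it has $M\otimes R$ as a direct summand.
\item[(ii)] $\cd_\Z G=3$. For a field $F$, we have $\cd_FG=3$ if $M\otimes F\ne0$ and $\cd_FG=2$ if $M\otimes F=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ constructed above is torsion-free and hyperbolic by Lemma~\ref{torsionfree} and Theorem~\ref{hyperbolic}. By Lemma~\ref{model} and \eqref{top}, $H^3(G;RG)\cong H_c^3(U;R)$.

(i) Since $Y$ has no $3$-cells and $U$ has no $4$-cells, the natural map
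$$
\bigoplus_{w\in W}H^3_c(\wt K,\wt L;R)=H^3_c(U,Y;R)\longrightarrow H^3_c(U;R)
$$
is onto. In view of \eqref{chamber}, this is the first claim.

To prove the second, let $\epsilon:W\to\{\pm1\}$ be the homomorphism with $\epsilon(s)=-1$ for all $s\in V$. Given $\varphi\in C_c^*(U;R)$ and a cell $c$ of $\wt K$, set
$$
(\rho\varphi)(c):=\sum_{w\in W}\epsilon(w)\,\varphi([w,c]).
$$
Each cell of $U$ is represented by only finitely many pairs $(w,c)$. Hence the sum is finite and $\rho\varphi$ is finitely supported. The map $\rho$ commutes with the coboundary, because each summand is the pull-back under a cellular embedding $\wt K\to U$. If $c\subset\wt L$, choose $s\in V(c)$. Then $[w,c]=[ws,c]$, so the terms for $w$ and $ws$ cancel. Thus $\rho$ is a cochain map
$$
\rho:C^*_c(U;R)\longrightarrow C_c^*(\wt K,\wt L;R).
$$
Let $\iota:C_c^*(\wt K,\wt L;R)\to C_c^*(U,Y;R)\subset C^*_c(U;R)$ be the inclusion of the summand with $w=1$. Then $\rho\iota$ is the identity. By \eqref{chamber}, $M\otimes R$ is a direct summand of $H^3_c(U;R)$.

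(ii) By (i), $H^3(G;RG)\ne0$ if and only if $M\otimes R\ne0$. It remains to apply Lemma~\ref{model}, \eqref{top} and \eqref{lower}.
\end{proof}

Already the infinite cyclic group gives a counterexample to (C1).

\begin{example}\label{BS}
Let $\pi=\langle t\rangle$ be infinite cyclic and let $N\ge2$. Take
$$
M:=\Z[t,t^{-1}]/(t-N)\cong\Z[1/N].
$$
Then $L_0$ is the presentation complex of the Baumslag--Solitar group $\langle t,u\mid t^{-1}ut=u^N\rangle$, and $\wt L_0$ is its infinite cyclic covering. The resulting hyperbolic group has $\cd_\Q G=3$, whereas $\cd_{\F_p}G=2$ exactly for the primes $p$ dividing $N$.
\end{example}

\begin{example}\label{Moore}
Let $\pi$ be infinite cyclic and let $M:=\Z/N\Z$, $N\ge2$, with the trivial action. Then $\cd_{\F_p}G=3$ for the primes $p$ dividing $N$, and the dimension over every other prime field is $2$. This is the previously known behaviour \cite{BeMe}, \cite{Dr2}.
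\end{example}

\section{Modules divisible by prescribed primes}

To disprove (C2) and (C3) we need a module in which finitely many relations force divisibility by infinitely many primes. In this section we construct such modules.

Let $S\subset\PP$. Write $k_p:=b^pab^{-p}$ and consider the group
$$
Q_S:=\langle a,b,x,y\mid k_pxk_p^{-1}=x^p\ \text{ for all }p\in S\rangle .
$$
Let $M_S$ be the left $\Z Q_S$-module with two generators $m,n$ and five relations
\begin{equation}\label{relations}
ym=n,\qquad xm=m,\qquad an=n,\qquad bn=n,\qquad xn=n+m .
\end{equation}

\begin{lemma}\label{divisible}
Let $F$ be a field. Then $M_S\otimes F=0$ if and only if the characteristic of $F$ belongs to $S$.
\end{lemma}

\begin{proof}
Let $p\in S$. It follows from \eqref{relations} that $k_pn=n$ and $x^pn=n+pm$. Therefore
$$
n+k_pm=k_pxn=x^pk_pn=n+pm .
$$
So $k_pm=pm$, and hence $m=p\,k_p^{-1}m$. Since $m$ generates $M_S$, we obtain $M_S=pM_S$. Thus $M_S\otimes F=0$ in characteristic $p$.

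Suppose now that the characteristic of $F$ is not in $S$. Let $E$ be the vector space over $F$ with basis $\{e\}\cup\{e_i\mid i\in\Z\}$. Define four invertible operators on $E$, each fixing the basis vectors not mentioned:
$$
ae_{-p}:=pe_{-p}\ \ (p\in S),\qquad be_i:=e_{i+1}\ \ (i\in\Z),\qquad xe:=e+e_0,
$$
and $y$ interchanges $e$ and $e_0$. The pair $a,b$ is as in Hall's example \cite{Ha}. For $p\in S$, the operator $k_p$ is diagonal, fixes $e$ and multiplies $e_0$ by $p$. Hence $k_pxk_p^{-1}$ fixes all $e_i$ and sends $e$ to $e+pe_0$. So it equals $x^p$, and $E$ is a $Q_S$-module. The vectors $m:=e_0$ and $n:=e$ satisfy \eqref{relations}. We obtain a non-zero homomorphism $M_S\otimes F\to E$.
\end{proof}

We next replace $Q_S$ by an admissible group, using two classical theorems.
\begin{enumerate}
\item[(a)] (Higman \cite{Hi}) A finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group.
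\item[(b)] (Rips \cite{Ri}) For every finitely presented group $P$ there is an exact sequence $1\to N\to\pi\to P\to1$, where $N$ is finitely generated and $\pi$ has a finite $C'(1/6)$-presentation in which no relator is a proper power.
\end{enumerate}
A presentation as in (b) is aspherical and defines a hyperbolic group. Hence $\pi$ is admissible whenever $P$ is infinite.

\begin{proposition}\label{module}
Let $S\subset\PP$ be recursively enumerable. Then there are an admissible $C'(1/6)$-group $\pi$ and a finitely presented $\Z\pi$-module $M$ such that, for every field $F$, we have $M\otimes F=0$ if and only if the characteristic of $F$ belongs to $S$.
\end{proposition}

\begin{proof}
By (a), the infinite group $Q_S$ embeds in a finitely presented group $P$. Put
$$
M:=\Z P\otimes_{\Z Q_S}M_S .
$$
As a $\Z P$-module it has the presentation \eqref{relations}. As an Abelian group it is a direct sum of copies of $M_S$, indexed by $P/Q_S$. So the assertion on $M\otimes F$ follows from Lemma~\ref{divisible}.

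Apply (b) to $P$ and regard $M$ as a $\Z\pi$-module. Let $\nu_1,\dots,\nu_l$ generate the group $N$. The kernel of $\Z\pi\to\Z P$ is spanned by the elements $g(\nu-1)$ with $g\in\pi$, $\nu\in N$. Therefore it is generated \emph{as a left ideal} by $\nu_1-1,\dots,\nu_l-1$. It follows that $M$ is presented over $\Z\pi$ by lifts of the five relations \eqref{relations} together with $\nu_im=m$ and $\nu_in=n$, $1\le i\le l$.
\end{proof}

\section{Dependence of the dimension on the field}

Combining Proposition~\ref{module} with Theorem~\ref{realization}, we obtain the main result of the paper.

\begin{theorem}\label{main}
For every recursively enumerable set $S$ of primes there is a torsion-free hyperbolic group $G$ such that
$$
\cd_\Z G=\cd_\Q G=3,\qquad
\cd_{\F_p}G=\begin{cases}2&\text{if }p\in S,\\ 3&\text{if }p\notin S.\end{cases}
$$
In particular, there is a torsion-free hyperbolic group of dimension $3$ over $\Q$ and of dimension $2$ over every field of positive characteristic. It satisfies none of \textup{(C1)--(C3)}.
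\end{theorem}

By the Bestvina--Mess formula \cite{BeMe}, a non-trivial torsion-free hyperbolic group satisfies $\dim\partial G=\cd_\Z G-1$ and $\dim_F\partial G=\cd_FG-1$ for each field $F$. Taking $S=\PP$, we get the following.

\begin{corollary}\label{boundary}
There is a hyperbolic group $G$ with $\dim\partial G=\dim_\Q\partial G=2$ and $\dim_{\F_p}\partial G=1$ for every prime $p$.
\end{corollary}

Although an arbitrary recursively enumerable set is encoded in our groups, they are linear.

\begin{corollary}\label{special}
The group in Theorem~\ref{main} can be chosen to be a subgroup of a finitely generated right-angled Artin group, and hence of $GL_n(\Z)$ for some $n$.
\end{corollary}

\begin{proof}
Groves and Manning \cite[Theorem~D]{GrMa} proved that a hyperbolic group is virtually special if it acts cocompactly on a CAT(0) cube complex with quasiconvex, virtually special cell stabilizers. Our group $\Gamma$ acts cocompactly on $\Sigma$, and every cell stabilizer is finite or conjugate to $\pi$. The subgroup $\pi$ is a retract of $\Gamma$, so it is undistorted and therefore quasiconvex. It is a $C'(1/6)$-group, so it is virtually special by \cite{Wi} and \cite{Ag}.

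Thus $\Gamma$ is virtually special. By \cite{HaWi}, a subgroup of finite index in $G$ embeds in a finitely generated right-angled Artin group and is linear over $\Z$. This subgroup has the same dimensions as $G$.
\end{proof}

We now show that Theorem~\ref{main} and Example~\ref{Moore} exhaust the possibilities in dimension $3$. For a group $G$ of type $F$ with $\cd_\Z G=3$, put
$$
D(G):=\{\ell\in\PP\cup\{0\}\mid\cd_{\F_\ell}G=3\}.
$$
By \eqref{lower}, the dimension in every other characteristic is $2$.

\begin{theorem}\label{three}
For a subset $D\subset\PP\cup\{0\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D=D(G)$ for a torsion-free hyperbolic group $G$ with $\cd_\Z G=3$.
\item[(ii)] $D=D(G)$ for a group $G$ of type $F$ with $\cd_\Z G=3$.
\item[(iii)] Either $D$ is a non-empty finite subset of $\PP$, or $0\in D$ and $\PP\setminus D$ is recursively enumerable.
\end{enumerate}
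\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Proposition~\ref{necessary}(ii), the set $\PP\setminus D$ is recursively enumerable. If $0\notin D$, then $D$ is finite by Proposition~\ref{necessary}(i) and non-empty by Proposition~\ref{necessary}(iii). This gives (iii).

Assume (iii). In the first case use Example~\ref{Moore} with $N:=\prod_{p\in D}p$. In the second case use Theorem~\ref{main} with $S:=\PP\setminus D$.
\end{proof}

Finally we pass to groups of arbitrary dimension.

\begin{theorem}\label{all}
Let $\delta:\PP\to\Z$ be a function. There is a group $G$ of type $F$ with
$$
\cd_{\F_p}G-\cd_\Q G=\delta(p)\quad\text{for all }p\in\PP
$$
if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\delta$ is bounded;
\item[(ii)] $\delta(p)\le0$ for all but finitely many $p$;
\item[(iii)] the set $\{p\mid\delta(p)\le k\}$ is recursively enumerable for each $k\in\Z$.
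\end{enumerate}
In this case $G$ can be chosen to be a finite direct product of torsion-free hyperbolic groups.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Condition (i) holds because $0\le\cd_FG\le\cd_\Z G<\infty$ for every field $F$. Conditions (ii) and (iii) follow from Proposition~\ref{necessary}.

$(\Leftarrow)$ For $k\ge1$, let
$$
S_k:=\{p\mid\delta(p)\le-k\},\qquad T_k:=\{p\mid\delta(p)\ge k\}.
$$
Each $S_k$ is recursively enumerable, each $T_k$ is finite, and only finitely many of these sets are non-empty. Moreover,
$$
\delta=\sum_{k\ge1}1_{T_k}-\sum_{k\ge1}1_{S_k}.
$$
For each non-empty $S_k$, Theorem~\ref{main} gives a torsion-free hyperbolic group with $\cd_{\F_p}-\cd_\Q=-1_{S_k}(p)$. For each non-empty $T_k$, Example~\ref{Moore} gives one with $\cd_{\F_p}-\cd_\Q=1_{T_k}(p)$. By \eqref{product}, the direct product of all these groups is as required.
\end{proof}

\begin{example}\label{power}
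Let $G$ be the group from Theorem~\ref{main} with $S=\PP$. Then $G^k$ is of type $F$, $\cd_\Q G^k=3k$, and $\cd_{\F_p}G^k=2k$ for every prime $p$.
\end{example}

\section{Concluding remarks and open problems}

\begin{remark}
Suppose that $S=\PP$. Then the module $M$ from Proposition~\ref{module} is divisible. By Theorem~\ref{realization}(i), $H^3(G;\Z G)$ is a divisible Abelian group which is not a torsion group. Nevertheless it is finitely generated as a $G$-module.
\end{remark}

\begin{remark}
Take for $S$ a recursively enumerable set which is not recursive. We obtain one fixed hyperbolic group, linear over $\Z$, for which the function $p\mapsto\cd_{\F_p}G$ is not computable.
\end{remark}

The large gaps in Example~\ref{power} come from direct products. For our hyperbolic groups the gap is $1$, and in all our examples $\cd_\Q G\le\frac32\cd_{\F_p}G$. The Markov compacta of \cite{Dr3} satisfy no bound of this kind.

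\begin{problem}
Can $\cd_\Q G-\cd_{\F_p}G$ be arbitrarily large for torsion-free hyperbolic groups? Can $\cd_\Q G$ be arbitrarily large for groups of type $F$ with $\cd_{\F_p}G=2$?
\end{problem}

Parts (i) and (iii) of Proposition~\ref{necessary} remain valid for groups of type $FP$. The proof of part (ii) uses a finite presentation.

\begin{problem}
Is every function satisfying conditions (i) and (ii) of Theorem~\ref{all} realized by a group of type $FP$?
\end{problem}

\end{document}
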